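\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,mathrsfs,amssymb,amsmath}
\usepackage{fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^{n-1}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Minkowski classes of reductive groups,\\ typical convex bodies,
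  and zonoid equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  A convex body $K$ is universal for a group $G$ of linear maps if the
  support functions of $gK$, $g\in G$, span a dense subspace of the
  continuous functions on the sphere. Such bodies are known for the
  rotation group, the general linear group and, in the symmetric
  setting, the group of all diagonal matrices. We determine all
  reductive groups that admit a universal body. The criterion counts
  the orbits of a maximal compact subgroup on certain spheres and on
  products of two spheres. If it holds, then the typical convex body,
  in the sense of Baire category, is universal.

  The dimension of the group may be far below that of the sphere. The
  matrices $\diag(\pm t,\pm t^2,\dots,\pm t^n)$ suffice for every $n$,
  and so does each irreducible representation of $\mathrm{SL}_2(\R)$
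  of dimension at least two. For generalised zonoids, no proper closed
  subgroup of the diagonal group suffices (up to scalars). We deduce
  uniqueness and density results for mixed volumes, and obtain a norm
  whose expectations along a single curve of scalings determine the
  law of every non-negative integrable random vector.
\end{abstract}

\section{Introduction}

\subsection{Geometric background}

Although few convex bodies in $\R^n$, $n\geq3$, are limits of sums of
segments, differences of the support functions of such sums
approximate every continuous even function on the sphere. This is
equivalent to the injectivity of the cosine transform, the fact behind
Aleksandrov's projection theorem, see \cite[Sec.~3.5]{schn2}. We study
what remains of it if the segment is replaced by another body and the
rotations by another group.

Let $n\geq2$. Denote by $\sK$ the space of convex bodies (non-empty
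compact convex sets) in $\R^n$ with the Hausdorff metric, by $\sK_0$
the subspace of origin symmetric bodies, and by $h_K$ the support
function of $K$. For a group $G\subset\mathrm{GL}_n(\R)$, the
\emph{$G$-invariant Minkowski class} generated by $K$ consists of the
limits of the sums
\begin{displaymath}
  \alpha_1g_1K+\cdots+\alpha_mg_mK,\qquad \alpha_i\geq0,\ g_i\in G.
\end{displaymath}
Call $K$ \emph{$G$-universal} if the functions $h_{gK}$, $g\in G$,
span a dense subspace of the continuous functions on $\Sphere$. This
means that, for each $M\in\sK$, the distance between $M+L_1$ and $L_2$
can be made arbitrarily small with $L_1,L_2$ from the class. A body
$K\in\sK_0$ is \emph{centrally $G$-universal} if the span is dense in
the even functions. By duality, these properties say that the
transform
\begin{equation}
  \label{eq:transform}
  \mu\mapsto\Big(\int_{\Sphere}h_{gK}(u)\,\mu(du)\Big)_{g\in G}
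\end{equation}
is injective on all, respectively on all even, finite signed measures,
cf.\ \cite[Appendix]{mol:nag}.

Three groups have been studied. For $\mathrm{SO}(n)$, universal bodies
were introduced by Schneider \cite{schn74}, see also \cite{schn96};
they are the bodies whose support functions contain spherical
harmonics of all orders \cite[Th.~2]{sch:sch07}. Alesker \cite{ales03}
proved that each body without a centre of symmetry is
$\mathrm{GL}_n(\R)$-universal, and Schneider and Schuster
\cite{sch:sch07} showed that an arbitrarily small linear perturbation
makes such a body $\mathrm{SO}(n)$-universal. Both results have
symmetric counterparts. Molchanov and Nagel \cite{mol:nag} treated the
group of all diagonal matrices. They characterised central
universality among the generalised zonoids whose support sets in the
coordinate directions are points, and formulated the problem for
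arbitrary families of linear maps.

Each of these groups has a dense open orbit on the sphere, so that
\eqref{eq:transform} has at least $n-1$ parameters. One might expect
this to be necessary for injectivity. It is not.

Our main result, Theorem~\ref{thr:main}, decides for every reductive
group whether it admits a universal body. The only obstructions come
from the common eigenspaces of the symmetric matrices in the Lie
algebra of $G$, taken one or two at a time. If there is no
obstruction, then the \emph{typical} convex body is universal, that
is, the universal bodies contain a dense $G_\delta$-subset of $\sK$.
For instance, the typical body in $\R^n$ is universal for the
one-dimensional group
\begin{equation}
  \label{eq:curve}
  G_n=\{\diag(\pm t,\pm t^2,\dots,\pm t^n):\; t>0\},
\end{equation}
where the signs are chosen independently. This phenomenon cannot be
seen in the class of bodies considered in \cite{mol:nag}: a
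generalised zonoid needs all diagonal matrices, see
Theorem~\ref{thr:zonoids}.

The special role of pairs is due to convexity. In two variables, the
curvature of a support function is a finite measure, and convolutions
with such measures produce elements of the kernel of
\eqref{eq:transform}. In three variables, a support function can carry
infinitely many rescaled copies of a prescribed pattern, all with the
same amplitude, and the group is able to extract this pattern.

\subsection{Probabilistic background}

Integrable random vectors $\xi$ and $\eta$ in $\R^n$ are \emph{zonoid
  equivalent} if $\E|\langle u,\xi\rangle|=\E|\langle u,\eta\rangle|$
for all $u$. Molchanov, Schmutz and Stucki \cite{mol:sch:stuc14}
proved that then $\E f(\xi)=\E f(\eta)$ for all non-negative
measurable even functions $f$ that are homogeneous of degree one. The
question behind \cite{mol:nag} is which smaller families of such
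expectations still imply zonoid equivalence. Each centrally
$G$-universal body provides one, namely
\begin{equation}
  \label{eq:exp}
  \E h_{gK}(\xi)=\E h_{gK}(\eta),\quad g\in G.
\end{equation}
By \eqref{eq:curve}, finitely many functions of one real variable are
enough.

After a constant coordinate is appended, homogeneous functions
determine the whole law. For an integrable $\xi$ in $\R_+^d$, this is
achieved by the lift zonoid \cite{mos02}, and also by the function
$u\mapsto\E\max(1,u_1\xi_1,\dots,u_d\xi_d)$, see
\cite{falk:stup,mol:sch08}. Both depend on $d$ real variables.
Corollary~\ref{cor:law} shows that one variable suffices if the
maximum is replaced by a suitable norm.

\subsection{Structure of the paper}

Section~\ref{sec:criterion} states the criterion and proves its
necessity. Sufficiency takes three steps. In
Section~\ref{sec:unipotent}, unipotent subgroups reduce the problem to
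the sum of the common eigenspaces. Section~\ref{sec:one-parameter},
the core of the paper, reduces it further to pairs of eigenspaces by
means of one group $\{e^{tX}\}$ with symmetric $X$. The pairs are
treated in Section~\ref{sec:pairs}. Section~\ref{sec:appl} concerns
generalised zonoids, mixed volumes and random vectors.

Some of the tools have known models. Baire category arguments in
convexity are surveyed in \cite{gruber93}. Placing patterns at sparse
positions along an orbit is the classical way of constructing
universal functions, see \cite{grosse99}; the point here is to
preserve convexity. Section~\ref{sec:unipotent} is akin to the Mautner
phenomenon \cite{moore80}. Section~\ref{sec:pairs} combines products
of powers, as in \cite{mol:nag}, with a perturbation argument in the
spirit of \cite{sch:sch07}.

\section{Universality for reductive groups}
\label{sec:criterion}

\subsection{The criterion}

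A closed subgroup $G$ of $\mathrm{GL}_n(\R)$ is called
\emph{reductive} if it has finitely many connected components and is
invariant under transposition. This covers all compact groups and,
by \cite{mostow55}, all real algebraic groups that act completely
reducibly, after a suitable choice of the inner product. Universality
does not depend on this choice.

Let $\fg$ be the Lie algebra of $G$, let $\fp$ be the space of
symmetric matrices in $\fg$, and put $C=G\cap\mathrm{O}(n)$. Then
\begin{equation}
  \label{eq:cartan}
  G=C\exp\fp .
\end{equation}
For connected $G$ this is the Cartan decomposition
\cite[Prop.~1.2]{knapp86}. In general, a power of $g^\top g$ lies in
the identity component, whence $(g^\top g)^{1/2}\in\exp\fp$.

Let $W_1,\dots,W_r$ be the common eigenspaces of $\fp$, that is, the
maximal non-zero subspaces on which every $X\in\fp$ acts as a scalar.
The case $r=0$ is allowed. These spaces are mutually orthogonal and
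are permuted by $C$, so that $W=W_1+\cdots+W_r$ is $G$-invariant.
Denote by $S_{ii}$ the unit sphere of $W_i$, and let
$S_{ij}=S_{ii}\times S_{jj}$ for $i\neq j$. The subgroup
\begin{displaymath}
  C_{ij}=\{c\in C:\; cW_i=W_i,\ cW_j=W_j\}
\end{displaymath}
has finite index in $C$ and acts on $S_{ij}$. We say that $G$
satisfies the \emph{pair condition} if
\begin{equation}
  \label{eq:P}
  C_{ij}\ \text{ has at most }\ [C:C_{ij}]\ \text{ orbits on }\ S_{ij},
  \qquad 1\leq i\leq j\leq r.
  \tag{P}
\end{equation}

\begin{theorem}
  \label{thr:main}
  For a reductive group $G$, the following statements are equivalent.
  \begin{enumerate}[(i)]
  \item There exists a $G$-universal convex body.
  \item The typical convex body is $G$-universal.
  \item The group $G$ satisfies \eqref{eq:P}.
  \end{enumerate}
  The same holds for centrally $G$-universal bodies in $\sK_0$, with
  \eqref{eq:P} imposed on the group $\pm G=G\cup(-G)$.
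\end{theorem}

\begin{corollary}
  \label{cor:connected}
  A connected reductive group admits a universal body if and only if
  $C$ is transitive on each $S_{ij}$. This is the case if $G$ acts
  irreducibly and does not consist of similarities.
\end{corollary}
\begin{proof}
  The group $C$ is connected, so that $C_{ij}=C$ and each $W_i$ is
  $G$-invariant. If the action is irreducible, then either $r=0$, or
  $W_1=\R^n$ and $G$ consists of similarities by \eqref{eq:cartan}.
\end{proof}

\begin{corollary}
  \label{cor:diagonal}
  A closed group $G$ of diagonal matrices with finitely many
  components admits a centrally universal body if and only if, for all
  $i\neq j$, the ratio $g_{ii}/g_{jj}$ takes every non-zero real value
  on $G$.
\end{corollary}
\begin{proof}
  Here $C$ consists of sign changes and preserves each $W_i$. So
  \eqref{eq:P} for $\pm G$ says that the $W_i$ are the coordinate axes
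  and that, for any $i\neq j$, some $c\in C$ satisfies
  $c_{ii}=-c_{jj}$. It remains to use \eqref{eq:cartan}.
\end{proof}

\begin{example}
  The group $G_n$ from \eqref{eq:curve} satisfies \eqref{eq:P}. Its
  dimension is the least possible, since a finite group yields a
  finite-dimensional span. By Corollary~\ref{cor:connected}, the
  typical body is also universal for $\mathrm{SL}_2(\R)$ acting on the
  binary forms of degree $n-1$, and for the identity component of
  $\mathrm{O}(p,q)$ with $p,q\geq1$ and $p+q=n\geq3$. A compact group
  admits a universal body exactly if it is transitive on the sphere.
\end{example}

\begin{example}
  The positive diagonal matrices violate \eqref{eq:P}, although they
  have open orbits. If the permutation matrices are added, then, for
  $i\neq j$, the group $C_{ij}$ has four orbits and index $n(n-1)$,
  while $C_{ii}$ has two orbits and index $n$. The enlarged group thus
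  admits a universal body if and only if $n\geq3$.
\end{example}

\subsection{Typical convex bodies}

For a Euclidean space $V$ with norm $|\cdot|$, let $\sK(V)$ be the
space of its convex bodies, and let $\sH(V)$ be the Banach space of
continuous positively one-homogeneous functions on $V$, with the
maximum norm $\|\cdot\|$ on the unit sphere. Its dual consists of the
finite signed measures on the sphere, and we write $\mu(f)$ for the
integral. For $f\in\sH(V)$, put
\begin{displaymath}
  [f]_G=\overline{\mathrm{span}}\,\{f\circ g:\; g\in G\}.
\end{displaymath}
Since $h_{gK}=h_K\circ g^\top$, a body $K$ is universal for a
reductive group $G$ if and only if $[h_K]_G=\sH(\R^n)$.

A function is called \emph{smooth} if it is infinitely differentiable
outside the origin. We use the following standard facts, see
\cite[Secs.~1.7 and~3.4]{schn2}. The function $h_K$ has Lipschitz
constant $\|h_K\|$. Bodies with smooth support functions are dense. If
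$f,h\in\sH(V)$ are smooth and the Hessian of $h$ at each $x\neq0$ is
positive definite on $x^\perp$, then $h+\delta f$ is convex for small
$|\delta|$. In particular, the span $\sD(V)$ of all support functions
contains the smooth functions of $\sH(V)$.

\begin{lemma}
  \label{le:baire}
  \begin{enumerate}[(i)]
  \item Let $F_1,F_2:\sK(V)\to\sH(V)$ be continuous. If
    $\dist(F_1(K),[F_2(K)]_G)$ has infimum zero on every non-empty
    open subset of $\sK(V)$, then $F_1(K)\in[F_2(K)]_G$ for the
    typical $K$.
  \item Let $p$ be the orthogonal projection onto a subspace
    $V'\subset V$. A property of the typical body in $\sK(V')$ holds
    for $pK$ with typical $K\in\sK(V)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The distance is an infimum of continuous functions of $K$. So
  the set where it is less than $1/k$ is open, and it is dense by
  assumption.

  (ii) It suffices to show that the continuous map $K\mapsto pK$ is
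  open. If $L\in\sK(V')$ is within distance $\delta$ of $pK_0$, and
  $B$ is the unit ball of $V$, then $K=(K_0+\delta B)\cap p^{-1}(L)$ is
  within distance $\delta$ of $K_0$ and satisfies $pK=L$.
\end{proof}

Countably many typical properties can be imposed simultaneously. As
$\sH(V)$ is separable, if each function from some family lies in
$[F_2(K)]_G$ for the typical $K$, then the whole closed span of the
family does so for the typical $K$.

Write $p_i$ for the orthogonal projection onto $W_i$, put $x_i=p_ix$,
and define
\begin{displaymath}
  f_{ij}(x)=f(x_i+x_j)-f(x_i)-f(x_j),\quad i\neq j.
\end{displaymath}
For a support function $h$, subadditivity and the Lipschitz property
yield
\begin{equation}
  \label{eq:min}
  -2\|h\|\min(|x_i|,|x_j|)\leq h_{ij}(x)\leq0.
\end{equation}

\subsection{Necessity of the pair condition}

\begin{proposition}
  \label{prop:necessity}
  If a reductive group $G$ violates \eqref{eq:P}, then, for each
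  $K\in\sK$, there is a non-zero measure $\mu$ that annihilates
  $[h_K]_G$. If $G=-G$, then $\mu$ can be chosen even.
\end{proposition}
\begin{proof}
  Let $h=h_K$ and $m=[C:C_{ij}]$, and suppose that $C_{ij}$ has at
  least $m+1$ orbits on $S_{ij}$. Choose $c_1,\dots,c_m$ with
  $C=\bigcup_\alpha c_\alpha C_{ij}$. By \eqref{eq:cartan}, each
  $g\in G$ has the form $c_\alpha ce^X$ with $c\in C_{ij}$, and $e^X$
  acts on $W_i$ and $W_j$ by positive scalars. The measures
  constructed below are $C_{ij}$-invariant, which gives the last
  claim.

  If $i=j$, the invariant probability measures on $m+1$ distinct
  orbits are linearly independent. A non-trivial linear combination of
  them annihilates the $m$ functions $h\circ c_\alpha$, and so all
  $h\circ g$.

  Let $i\neq j$, and let $(y_\beta,z_\beta)\in S_{ij}$,
  $\beta=0,\dots,m$, lie in distinct orbits. Put
  \begin{displaymath}
    (M_\beta f)(s,t)=\int_{C_{ij}}f_{ij}\big(c(sy_\beta+tz_\beta)\big)\,dc,
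    \quad s,t\geq0,
  \end{displaymath}
  with the normalised Haar measure $dc$. The function
  $\psi(t)=-M_\beta(h\circ c_\alpha)(1,t)$ is concave, and
  $0\leq\psi(t)\leq2\|h\|\min(1,t)$ by \eqref{eq:min}. Hence the
  measure $\nu_{\alpha\beta}=-\psi''$ on $(0,\infty)$ has finite mass
  $\psi'(0+)$ and finite first moment $\psi(\infty)$, and
  \begin{equation}
    \label{eq:curvature}
    M_\beta(h\circ c_\alpha)(s,t)
    =-\int_0^\infty\min(vs,t)\,\nu_{\alpha\beta}(dv).
  \end{equation}

  The signed measures $\rho$ on $(0,\infty)$ with
  $\int(1+v)|\rho|(dv)<\infty$ form a commutative ring with unit under
  the multiplicative convolution $\star$. In this ring, the system
  \begin{displaymath}
    \sum_{\beta=0}^m\nu_{\alpha\beta}\star\rho_\beta=0,
    \quad\alpha=1,\dots,m,
  \end{displaymath}
  has a non-trivial solution. Indeed, take a non-zero minor of maximal
  size (the empty minor being the unit), adjoin one more column, and
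  use the signed maximal minors of the resulting matrix. Define a
  bounded functional by
  \begin{displaymath}
    \mu(f)=\sum_{\beta=0}^m\int_0^\infty(M_\beta f)(v,1)\,\rho_\beta(dv).
  \end{displaymath}
  On the set where $x_i\neq0$ and $x_j\neq0$, the summands are carried
  by disjoint sets, and the summand number $\beta$ determines
  $\rho_\beta$. So $\mu\neq0$. If $g=c_\alpha ce^X$, where $e^X$ acts
  by $s$ on $W_i$ and by $t$ on $W_j$, then \eqref{eq:curvature} gives
  \begin{displaymath}
    \mu(h\circ g)=-\int_0^\infty\min(vs,t)\,
    \Big(\sum_\beta\nu_{\alpha\beta}\star\rho_\beta\Big)(dv)=0.\qedhere
  \end{displaymath}
\end{proof}

\section{Reduction to the common eigenspaces}
\label{sec:unipotent}

\begin{proposition}
  \label{prop:semisimple}
  Let $G$ be reductive. For the typical $K\in\sK$, the space $[h_K]_G$
  contains every $f\in\sH(\R^n)$ that vanishes on $W$.
\end{proposition}

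The proof rests on a lemma that is valid for arbitrary linear groups.

\begin{lemma}
  \label{le:unipotent}
  Let $G\subset\mathrm{GL}_n(\R)$ be a group containing $u_t=e^{tN}$
  for all $t\in\R$, and suppose that $gNg^{-1}=\lambda N$ for some
  $g\in G$ and $\lambda>1$. For the typical $K$, the space $[h_K]_G$
  contains every $f\in\sH(\R^n)$ that vanishes on $\ker N$.
\end{lemma}
\begin{proof}
  The matrix $N$ is nilpotent, so that $u_t$ is a polynomial in $t$ of
  degree less than $n$. For a real Schwartz function $\psi$ on $\R$,
  put
  \begin{displaymath}
    \psi*f=\int_\R\psi(t)\,f\circ u_t\,dt\in[f]_G.
  \end{displaymath}
  Then $\psi_1*(\psi_2*f)=(\psi_1*\psi_2)*f$. If $f$ is smooth, so is
  $\psi*f$, because the derivatives of $f\circ u_t$ on the sphere grow
  polynomially in $t$. Let $\mathscr{B}$ be the family of functions
  $\psi*f$, where $f$ is smooth and the Fourier transform $\hat\psi$
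  has compact support in $\R\setminus\{0\}$.

  We first show that $\phi=\psi*f\in\mathscr{B}$ lies in $[h_K]_G$ for
  a dense set of $K$. Fix $K_0\in\sK$ and $\eps>0$. Choose a Schwartz
  probability density $\chi$ with compactly supported $\hat\chi$, so
  concentrated near zero that
  \begin{displaymath}
    h_1=\chi*h_{K_0}+\eps\,\chi*|\cdot|
  \end{displaymath}
  is close to $h_{K_0}+\eps|\cdot|$. Since
  $g^{-k}u_tg^k=u_{t/\lambda^k}$, we have
  $\phi\circ g^k=\psi_k*(f\circ g^k)$ with
  $\hat\psi_k(s)=\hat\psi(s/\lambda^k)$. Fix $k$ so large that
  $\hat\psi_k$ and $\hat\chi$ have disjoint supports. The Hessian of
  $\chi*|\cdot|$ at $x$ is positive definite on $x^\perp$. Therefore,
  $h=h_1+\delta\,\phi\circ g^k$ is a support function for small
  $\delta>0$. Take a real Schwartz function $\theta$ with
  $\hat\theta=1$ on $\supp\hat\psi_k$ and $\hat\theta=0$ on
  $\supp\hat\chi$. Then $\theta*h=\delta\,\phi\circ g^k$, whence
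  $\phi\in[h]_G$. By Lemma~\ref{le:baire},
  $\mathscr{B}\subset[h_K]_G$ for the typical $K$.

  It remains to show that a measure $\mu$ annihilating $\mathscr{B}$
  is concentrated on $\ker N$. For smooth $f$, the function
  $t\mapsto\mu(f\circ u_t)$ is $O(|t|^{n-1})$ at infinity, and its
  Fourier transform is supported by the origin. So it is a polynomial
  of degree less than $n$. With $(U\mu)(f)=\mu(f\circ u_1)$, this
  gives $(U-I)^n\mu=0$. The restriction $\mu'$ of $\mu$ to the
  complement of $\ker N$ satisfies the same equation. If $\mu'\neq0$,
  then the last non-zero measure $\nu$ in the sequence $(U-I)^k\mu'$
  satisfies $U\nu=\nu$. Now $U^k\nu$ is the image of $|u_kx|\,\nu(dx)$
  under a homeomorphism of the sphere. Thus $\int|u_kx|\,|\nu|(dx)$
  does not depend on $k$. This contradicts Fatou's lemma, since
  $|u_kx|\to\infty$ for $x\notin\ker N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semisimple}]
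  For $X\in\fp$, the map $Y\mapsto[X,Y]$ on $\fg$ is symmetric with
  respect to the trace inner product. Its range is therefore spanned
  by eigenvectors with non-zero eigenvalues.
  Lemma~\ref{le:unipotent} applies to each such eigenvector, with
  $g=e^{X}$ or $g=e^{-X}$. Choose a basis $N_1,\dots,N_k$ of the
  linear space $[\fp,\fg]$ consisting of such matrices, and let
  $W'=\bigcap_l\ker N_l$.

  If $x\in W'$ and $X\in\fp$, then $N_lXx=XN_lx-[X,N_l]x=0$. So $\fp$
  preserves $W'$ and acts on it by commuting symmetric operators.
  Hence $W'\subset W$. A function vanishing on $W'$ is a uniform limit
  of functions whose supports in the sphere avoid $W'$. A partition of
  unity splits each of these into $k$ summands, the $l$th of which
  vanishes on $\ker N_l$. The claim now follows from
  Lemma~\ref{le:unipotent}.
\end{proof}

\section{One-parameter groups of diagonal matrices}
\label{sec:one-parameter}

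In this section, $W=W_1+\cdots+W_r$ is any orthogonal sum of non-zero
spaces, $\lambda_1>\cdots>\lambda_r$ are real numbers, and
$A=\{a_t:\;t\in\R\}$ with
\begin{displaymath}
  a_tx=e^{\lambda_1t}x_1+\cdots+e^{\lambda_rt}x_r.
\end{displaymath}
Fix $\gamma>0$ not exceeding any of the gaps
$\lambda_i-\lambda_{i+1}$. Let $p_{[i,j]}=p_i+\cdots+p_j$, which is
zero if $i>j$.

\begin{theorem}
  \label{thr:one-parameter}
  For the typical $K\in\sK(W)$ and $h=h_K$, the space $[h]_A$ contains
  the functions $h\circ p_i$ and $h_{ij}$, $i\neq j$, as well as every
  $f\in\sH(W)$ that vanishes on all subspaces $W_i+W_j$.
\end{theorem}

Two lemmas are needed. The first one separates the eigenvalues. Only
$p_{[1,1]}$ can be a non-trivial limit of multiples of $a_t$ as
$t\to\infty$, so that the other projections have to be produced by
cancellation.

\begin{lemma}
  \label{le:separation}
  For the typical $K\in\sK(W)$, we have $h_K\circ p_{[i,j]}\in[h_K]_A$
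  for all $i\leq j$.
\end{lemma}
\begin{proof}
  It suffices to treat $i=1$. The general case follows by applying
  this result to the group $\{a_{-t}\}$ and the body $p_{[1,j]}K$,
  using Lemma~\ref{le:baire}(ii). Put $P=p_{[1,j]}$ and
  $P'=p_{[1,j-1]}$. By induction on $j$, it is enough to prove that
  \begin{equation}
    \label{eq:sep}
    h_K\circ P-h_K\circ P'\in[h_K-h_K\circ P']_A
  \end{equation}
  for the typical $K$. We check the assumption of
  Lemma~\ref{le:baire}(i).

  Fix $K_0$ and a neighbourhood of it. For $\ell>0$, put
  $b=e^{-\lambda_j\ell}a_\ell$, $q=e^{-\gamma\ell}$ and $Tf=f\circ b$.
  Then $b$ is the identity on $W_j$, while $b^{-1}P'$ and $b(I-P)$
  have norms at most $q$. If $\ell$ and $\delta>0$ are small, then all
  bodies
  \begin{displaymath}
    K_m=\tfrac12(K_0+bK_0)+\delta\,b^{-m}PK_0,\quad m\geq1,
  \end{displaymath}
  lie in the given neighbourhood. Fix such $\ell$ and $\delta$. Write
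  $h_m=h_{K_m}$, choose $R$ with $\|h_m\|\leq R$ for all $m\geq0$, and
  put
  \begin{displaymath}
    u_m=h_m\circ P-h_m\circ P',\qquad v_m=h_m-h_m\circ P.
  \end{displaymath}
  For $m\geq1$,
  \begin{equation}
    \label{eq:um}
    u_m=\tfrac12(u_0+Tu_0)+\delta\,T^{-m}u_0.
  \end{equation}
  Since $T^ku_0(x)=h_0(b^kP'x+x_j)-h_0(b^kP'x)$, the Lipschitz
  property gives $\|T^ku_0\|\leq R$ for all integers $k$. It also
  gives
  \begin{equation}
    \label{eq:decay}
    \|T^{-k}u_0-h_0\circ p_j\|\leq2Rq^k,\qquad
    \|T^kv_m\|\leq Rq^k,\qquad k\geq0.
  \end{equation}

  By the Hahn--Banach theorem, there is a measure $\mu_m$ of norm at
  most one that annihilates $[u_m+v_m]_A$ and satisfies
  $\mu_m(u_m)=\dist(u_m,[u_m+v_m]_A)$. We show that $\mu_m(u_m)\to0$
  along a subsequence. Consider the two-sided sequences
  \begin{displaymath}
    d_m(k)=\mu_m(T^ku_m-T^{k-1}u_m),\qquad
    e_m(k)=\mu_m(T^ku_0-T^{k-1}u_0).
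  \end{displaymath}
  By \eqref{eq:um},
  \begin{equation}
    \label{eq:conv}
    d_m(k)=\tfrac12\big(e_m(k)+e_m(k+1)\big)+\delta\,e_m(k-m).
  \end{equation}
  We have $|e_m(k)|\leq2R$ for all $k$, and $|e_m(k)|\leq4Rq^{|k|}$
  for $k\leq0$. Furthermore, $\mu_m(T^ku_m)=-\mu_m(T^kv_m)$. Using
  \eqref{eq:conv} for $k\leq0$ and \eqref{eq:decay} for $k\geq1$, we
  obtain
  \begin{equation}
    \label{eq:two-sided}
    |d_m(k)|\leq c\,q^{|k|}\quad\text{for all }k,\qquad
    \mu_m(u_m)=-\sum_{k\geq1}d_m(k),
  \end{equation}
  with $c$ independent of $m$.

  Thus the functions $\Phi_m(\zeta)=\sum_kd_m(k)\zeta^k$ form a normal
  family in the annulus $q<|\zeta|<1/q$. The series
  $\sum_ke_m(k)\zeta^k$ converges for $q<|\zeta|<1$, and there
  \eqref{eq:conv} reads
  \begin{displaymath}
    \Phi_m(\zeta)=\beta_m(\zeta)\sum_ke_m(k)\zeta^k,\qquad
    \beta_m(\zeta)=\tfrac12(1+\zeta^{-1})+\delta\zeta^m .
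  \end{displaymath}
  Choose a root of unity $\zeta_0$ with $0<|1+\zeta_0^{-1}|<2\delta$,
  and let $m$ run through the multiples of its order. Then
  \begin{displaymath}
    \beta_m(\zeta_0e^{-s/m})\to\tfrac12(1+\zeta_0^{-1})+\delta e^{-s}
  \end{displaymath}
  locally uniformly in $s\in\mathbb{C}$. The limit has infinitely many
  zeros with positive real part. By Hurwitz's theorem, for each $l$
  and all large $m$, the function $\beta_m$ has $l$ distinct zeros in
  $q<|\zeta|<1$, and these tend to $\zeta_0$. They are also zeros of
  $\Phi_m$. Each locally uniform limit of the $\Phi_m$ therefore
  vanishes to infinite order at $\zeta_0$, an interior point of the
  larger annulus, and so vanishes identically. Hence $d_m(k)\to0$ for
  each $k$, and $\mu_m(u_m)\to0$ by \eqref{eq:two-sided}.
\end{proof}

The second lemma exploits the presence of three distinct eigenvalues.

\begin{lemma}
  \label{le:pattern}
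  Let $r\geq3$ and
  \begin{displaymath}
    O=\{x\in W:\; x_1\neq0,\ p_{[2,r-1]}x\neq0,\ x_r\neq0\}.
  \end{displaymath}
  For the typical $K\in\sK(W)$, the space
  $[h_K-h_K\circ p_{[1,r-1]}]_A$ contains every $f\in\sH(W)$ that
  vanishes outside $O$.
\end{lemma}
\begin{proof}
  Write $x=y+z$ with $z=x_r$ and $y\in Y=W_1+\cdots+W_{r-1}$, and let
  $y'=y-y_1$. Let $b_t$ be the restriction of $e^{-\lambda_rt}a_t$ to
  $Y$, so that $|b_{-t}y|\leq e^{-\gamma t}|y|$ for $t\geq0$. The
  operators
  \begin{displaymath}
    T_tf(x)=e^{-\lambda_rt}f(a_tx)=f(b_ty+z),\qquad Df(x)=f(y+z)-f(y)
  \end{displaymath}
  commute, and
  \begin{equation}
    \label{eq:bounded}
    |T_tDh_K(x)|\leq\|h_K\|\,|z|,\quad t\in\R.
  \end{equation}
  Call $w\in\sH(W)$ a \emph{pattern} if $w\geq0$ and the following two
  conditions hold.
  \begin{enumerate}[(a)]
  \item The function $w(x)+|z|+\kappa|y|$ is convex for some
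    $\kappa>0$.
  \item For some $\varrho>1$, we have $w(x)=0$ unless $y$ belongs to
    the cone
    \begin{displaymath}
      \Gamma=\{y\neq0:\;\varrho^{-1}|y_1|\leq|y'|\leq\varrho|y_1|\}.
    \end{displaymath}
  \end{enumerate}

  \textsl{Step 1.} We show that, for each pattern $w$, we have
  $Dw\in[Dh_K]_A$ for the typical $K$. The ratio $|y'|/|y_1|$
  decreases along the orbits of $b_t$ at least at the exponential rate
  $\gamma$. So there is $\tau>0$ such that, for every $y$, the set
  $\{t:\;b_ty\in\Gamma\}$ has diameter less than $\tau$. Put
  $t_k=4^k\tau$ and
  \begin{displaymath}
    H(x)=|z|+\sum_{k\geq1}\big(T_{-t_k}w(x)+\kappa|b_{-t_k}y|\big).
  \end{displaymath}
  At each point, at most one of the non-negative terms $T_{-t_k}w(x)$
  is non-zero, and $\sum_k|b_{-t_k}y|<\infty$. Therefore $H$ is finite
  and
  \begin{displaymath}
    H(x)=\sup_{k\geq1}\Big(T_{-t_k}w(x)+|z|+\kappa|b_{-t_k}y|
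    +\kappa\sum_{l\neq k}|b_{-t_l}y|\Big).
  \end{displaymath}
  By (a), each function under the supremum is convex. So $H$ is a
  support function.

  Let $h_0$ be a smooth support function and $h=h_0+\eps H$ with
  $\eps>0$. The corresponding bodies are dense, and
  \begin{displaymath}
    Dh(x)=Dh_0(x)+\eps|z|+\eps\sum_{k\geq1}T_{-t_k}Dw(x).
  \end{displaymath}
  For each $x$, the value $T_tDh_0(x)$ converges as $t\to\infty$.
  Indeed, it is constant if $y=0$. Otherwise it equals
  $\int_0^1\langle\nabla h_0(b_ty+sz),z\rangle\,ds$, where
  $|b_ty|\to\infty$, the direction of $b_ty$ converges, and
  $\nabla h_0$ is continuous and homogeneous of degree zero. The
  function $|z|$ is fixed by $T_t$. Moreover, $T_tDw(x)=0$ for all
  sufficiently large $|t|$. As $l\to\infty$, the numbers $|t_l-t_k|$,
  $k\neq l$, and $|2t_l-t_k|$ tend to infinity uniformly in $k$.
  Consequently,
  \begin{displaymath}
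    T_{t_l}Dh-T_{2t_l}Dh\to\eps\,Dw\quad\text{pointwise}.
  \end{displaymath}
  By \eqref{eq:bounded} and dominated convergence, each measure that
  annihilates $[Dh]_A$ also annihilates $Dw$. Hence $Dw\in[Dh]_A$, and
  Lemma~\ref{le:baire}(i) applies.

  \textsl{Step 2.} Let $\phi\in\sH(W)$ be smooth, and let its support
  in the sphere be contained in $O$. Such functions are dense among
  those vanishing outside $O$, and $D\phi=\phi$. It thus suffices to
  represent a positive multiple of $\phi$ as a difference of two
  patterns.

  After scaling $\phi$, assume that $\frac12|x|+\phi(x)$ is convex and
  non-negative. Choose a smooth $v\in\sH(Y)$ such that $v(y)\geq|z|$
  whenever $y+z\in\supp\phi$, and $v(y)=-|y|$ outside some cone
  $\Gamma$ as in (b). For $\theta\in\{0,1\}$, put
  \begin{displaymath}
    w_\theta(x)=\max\big(\tfrac12|x|+\theta\phi(x)+v(y),\,|z|\big)-|z|.
  \end{displaymath}
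  If $\kappa$ is so large that $v(y)+\kappa|y|$ is convex, then
  $w_\theta(x)+|z|+\kappa|y|$ is the maximum of two convex functions.
  If $y\notin\Gamma$, then $\phi(x)=0$ and $\frac12|x|-|y|\leq|z|$, so
  that $w_\theta(x)=0$. Thus $w_0$ and $w_1$ are patterns. On
  $\supp\phi$, both maxima are attained by their first entries, and
  elsewhere $w_0=w_1$. Hence $w_1-w_0=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:one-parameter}]
  Apply Lemma~\ref{le:separation}, and apply Lemma~\ref{le:pattern} in
  each space $W_i+\cdots+W_j$ with $j\geq i+2$. In view of
  Lemma~\ref{le:baire}(ii), for the typical $K$, the space $[h]_A$
  contains all functions $h\circ p_{[i,j]}$. It also contains the
  family $\mathscr{F}_{ij}$ of those functions of $p_{[i,j]}x$ that
  vanish whenever one of $x_i$, $p_{[i+1,j-1]}x$, $x_j$ is zero.

  For $f\in\sH(W)$ and $i\leq j$, put
  \begin{displaymath}
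    f^{[i,j]}=f\circ p_{[i,j]}-f\circ p_{[i+1,j]}-f\circ p_{[i,j-1]}
    +f\circ p_{[i+1,j-1]}.
  \end{displaymath}
  Telescoping gives $f=\sum_{i\leq j}f^{[i,j]}$. Further,
  $f^{[i,i]}=f\circ p_i$, $f^{[i,i+1]}=f_{i,i+1}$, and
  $f^{[i,j]}-f_{ij}\in\mathscr{F}_{ij}$ for $j\geq i+2$. Since
  $h^{[i,j]}\in[h]_A$, we obtain $h_{ij}\in[h]_A$. If $f$ vanishes on
  all $W_i+W_j$, then $f$ is a sum of functions from the families
  $\mathscr{F}_{ij}$.
\end{proof}

\section{Pairs of eigenspaces}
\label{sec:pairs}

We return to a reductive group $G$ and its common eigenspaces.

\begin{proposition}
  \label{prop:pairs}
  If $W\neq\{0\}$ and \eqref{eq:P} holds, then $[h_K]_G=\sH(W)$ for
  the typical $K\in\sK(W)$.
\end{proposition}

Denote by $\sC(S)$ the space of continuous real functions on $S$.

\begin{lemma}
  \label{le:compact}
  Let a compact group act continuously, with at most $m$ orbits, on a
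  compact metric space $S$. Let $\Lambda:\sD(W)\to\sC(S)^m$ be a
  linear map with dense range such that $K\mapsto\Lambda h_K$ is
  continuous. For the typical $K\in\sK(W)$, the translates of the $m$
  components of $\Lambda h_K$ span a dense subspace of $\sC(S)$.
\end{lemma}
\begin{proof}
  By the Peter--Weyl theorem, applied to each of the finitely many
  orbits, the real isotypic components of $\sC(S)$ are
  finite-dimensional and span a dense subspace. Only countably many of
  them are non-zero. The projection $\Pi$ onto such a component $E$ is
  a weighted average of translations. It therefore suffices to show
  that, for an open dense set of $K$, the translates of the components
  of $\Pi\Lambda h_K$ span $E$.

  Equip $E$ with an invariant inner product. Let
  $\omega_1,\dots,\omega_m\in E$ represent the evaluations at $m$
  points that meet every orbit. A function orthogonal to all
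  translates of the $\omega_\alpha$ vanishes on $S$, so that these
  translates span $E$. Selecting a basis from them and taking its
  determinant, we obtain a non-zero polynomial $Q$ on $E^m$ such that
  every tuple with $Q\neq0$ generates $E$.

  The map $\Pi\Lambda$ is onto $E^m$. Hence
  $Q(\Pi\Lambda(sh_{L_1}+th_{L_2}))$ is a non-zero polynomial in
  $(s,t)$ for some bodies $L_1,L_2$. Taking suitable $s,t>0$, we find
  a body $L$ with $Q(\Pi\Lambda h_L)\neq0$. For any $K_0$, the value
  of $Q(\Pi\Lambda h_K)$ at $K=(1-t)K_0+tL$ is then a non-zero
  polynomial in $t$. So the open set of $K$ with
  $Q(\Pi\Lambda h_K)\neq0$ is dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
  Choose $X\in\fp$ with distinct eigenvalues on $W_1,\dots,W_r$, and
  number the spaces so that these eigenvalues decrease. Then
  Theorem~\ref{thr:one-parameter} applies to the restrictions of
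  $e^{tX}$ to $W$. Let $K$ satisfy its conclusion, and put $h=h_K$.
  For any $f\in\sH(W)$, the function
  \begin{displaymath}
    f-\sum_if\circ p_i-\sum_{i<j}f_{ij}
  \end{displaymath}
  vanishes on all $W_i+W_j$. It remains to show that, typically,
  $[h]_G$ contains all $f\circ p_i$ and all $f_{ij}$.

  Fix $i\leq j$, let $m=[C:C_{ij}]$, and write
  $C=\bigcup_{\alpha=1}^mc_\alpha C_{ij}$. The ordered pairs
  $(c_\alpha W_i,c_\alpha W_j)$ are distinct. If such a pair equals
  $(W_k,W_l)$, then
  \begin{equation}
    \label{eq:moved}
    h\circ c_\alpha\circ p_i=h\circ p_k\circ c_\alpha\in[h]_G,
    \qquad
    (h\circ c_\alpha)_{ij}=h_{kl}\circ c_\alpha\in[h]_G\quad\text{if }i\neq j.
  \end{equation}

  If $i=j$, let $\Lambda f$ consist of the restrictions of
  $f\circ c_\alpha$ to $S_{ii}$. The range of $\Lambda$ is dense, since
  the spheres $c_\alpha S_{ii}$ are disjoint. Lemma~\ref{le:compact}
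  and \eqref{eq:moved} show that, typically, $[h]_G$ contains all
  $f\circ p_i$.

  Let $i<j$. For rational $\sigma\in(0,\frac12)$ and $f\in\sD(W)$,
  define the components of $\Lambda_\sigma f$ by
  \begin{displaymath}
    (\Lambda_\sigma f)_\alpha(y,z)
    =\int_0^\infty(f\circ c_\alpha)_{ij}(y+vz)\,v^{-\sigma-1}\,dv,
    \quad(y,z)\in S_{ij}.
  \end{displaymath}
  By \eqref{eq:min}, the integral converges and $\Lambda_\sigma h_K$
  is continuous in $K$.

  To see that the range is dense, fix $\alpha$ and a smooth function
  $\omega$ on $S_{ij}$. Since $\sigma\neq\frac12$, there is a smooth
  function $\chi$ with compact support in $(0,\infty)$ such that
  \begin{displaymath}
    \int_0^\infty\chi(v)v^{-\sigma-1}\,dv=1,\qquad
    \int_0^\infty\chi(v)v^{\sigma-2}\,dv=0.
  \end{displaymath}
  Put $f(c_\alpha(sy+tz))=s\,\chi(t/s)\,\omega(y,z)$ for $s,t>0$, and
  extend $f$ to a smooth element of $\sH(W)$ that vanishes on all
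  $W_k$ and on all $W_k+W_l$ other than $c_\alpha(W_i+W_j)$. Then
  $(\Lambda_\sigma f)_\alpha=\omega$. The only other component that
  could be non-zero belongs to the reversed pair
  $(c_\alpha W_j,c_\alpha W_i)$, and it vanishes by the second
  condition on $\chi$. So Lemma~\ref{le:compact} applies to each
  $\Lambda_\sigma$.

  For $\omega\in\sC(S_{ij})$, define $\omega^\sigma\in\sH(W)$ by
  \begin{displaymath}
    \omega^\sigma(x)=|x_i|^{1-\sigma}|x_j|^\sigma\,
    \omega\big(x_i/|x_i|,\,x_j/|x_j|\big).
  \end{displaymath}
  The map $\omega\mapsto\omega^\sigma$ is bounded and commutes with
  the action of $C_{ij}$. For $v>0$, the function
  $x\mapsto(h\circ c_\alpha)_{ij}(x_i+vx_j)$ is a multiple of
  $(h\circ c_\alpha)_{ij}\circ e^{tX}$ for a suitable $t$. So it
  belongs to $[h]_G$, and its norm is at most $2\|h\|\min(1,v)$.
  Integrating with respect to $v^{-\sigma-1}dv$ yields
  $((\Lambda_\sigma h)_\alpha)^\sigma\in[h]_G$. Thus, for the typical
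  $K$, we have $\omega^\sigma\in[h]_G$ for all $\omega\in\sC(S_{ij})$
  and all rational $\sigma\in(0,\frac12)$.

  Finally, let a measure $\mu$ on the unit sphere of $W_i+W_j$
  annihilate all these functions. For each $\omega$, the function
  $\sigma\mapsto\mu(\omega^\sigma)$ is holomorphic in the strip
  $0<\operatorname{Re}\sigma<1$, and so vanishes identically. On the
  line $\operatorname{Re}\sigma=\frac12$, it is a Fourier transform in
  the variable $\log(|x_j|/|x_i|)$. By the uniqueness theorem for
  Fourier transforms, and since $\omega$ is arbitrary, $\mu$ is
  concentrated on $W_i\cup W_j$. So $\mu$ annihilates each $f_{ij}$,
  whence $f_{ij}\in[h]_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
  \textsl{Necessity.} Proposition~\ref{prop:necessity} shows that (i)
  implies (iii). In the symmetric case, apply it to $\pm G$.

  \textsl{Sufficiency.} Assume \eqref{eq:P}. The restriction of $h_K$
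  to $W$ is the support function of the projection of $K$. By
  Proposition~\ref{prop:pairs} and Lemma~\ref{le:baire}(ii), for the
  typical $K$, the restrictions to $W$ of the functions from $[h_K]_G$
  are dense in $\sH(W)$. Restriction maps $\sH(\R^n)$ onto $\sH(W)$,
  and its kernel lies in $[h_K]_G$ by
  Proposition~\ref{prop:semisimple}. Hence $[h_K]_G=\sH(\R^n)$, which
  is (ii). By Baire's theorem, (ii) implies (i).

  Now let $\pm G$ satisfy \eqref{eq:P}. If $K$ is $\pm G$-universal,
  then taking even parts shows that $\frac12(K+(-K))$ is centrally
  $G$-universal. This symmetrisation maps $\sK$ continuously onto
  $\sK_0$, so that centrally universal bodies are dense in $\sK_0$.
  They form a $G_\delta$-set by the argument of
  Lemma~\ref{le:baire}(i).
\end{proof}

\begin{remark}
  Lemma~\ref{le:unipotent} also covers some non-reductive groups. Let
  $N$ be the nilpotent Jordan block of size $n$ and
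  $X=\diag(n,\dots,1)$, so that $[X,N]=N$. Apply the lemma to the
  transpose of the two-dimensional group $\{e^{sX}e^{tN}\}$ and take
  even parts. Since $\ker N^\top$ is a line, the typical symmetric
  body is centrally universal for this group. We do not have a
  classification of all non-reductive groups, nor does
  Theorem~\ref{thr:main} decide whether a given body is universal.
\end{remark}

\section{Generalised zonoids, mixed volumes, and random vectors}
\label{sec:appl}

\subsection{Generalised zonoids}

A body $K\in\sK_0$ is a \emph{generalised zonoid} if
$h_K(x)=\int|\langle v,x\rangle|\,\nu(dv)$ for a finite signed measure
$\nu$ on $\Sphere$. Each smooth even function from $\sH(\R^n)$ has
such a representation with an even measure, see
\cite[Sec.~3.5]{schn2}. The next result therefore shows that the
centrally universal bodies for small diagonal groups cannot have
smooth support functions. Adding the scalar matrices to a group does
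not affect central universality.

\begin{theorem}
  \label{thr:zonoids}
  Let $G$ be a closed group of diagonal matrices that contains all
  non-zero scalars. If some generalised zonoid is centrally
  $G$-universal, then $G$ is the group of all invertible diagonal
  matrices.
\end{theorem}
\begin{proof}
  Suppose that $G$ is a proper subgroup, and that $K$ is a centrally
  $G$-universal generalised zonoid with measure $\nu$. The set of
  vectors without zero coordinates contains two disjoint non-empty
  open $G$-invariant cones $\Omega_0$ and $\Omega_1$. For
  $\beta=0,1$, let $\phi_\beta\neq0$ be a smooth even function whose
  support in the sphere lies in $\Omega_\beta$, and write
  $\phi_\beta(v)=\int|\langle v,x\rangle|\,\mu_\beta(dx)$ with even
  $\mu_\beta$. On the abelian group $G'=\{g\in G:\;g_{11}=1\}$ with
  Haar measure $dg$, consider the continuous functions
  \begin{displaymath}
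    F_\beta(g)=\mu_\beta(h_K\circ g)=\int_{\Sphere}\phi_\beta(gv)\,\nu(dv).
  \end{displaymath}

  If $|v|=1$ and $\phi_\beta(gv)\neq0$, then all coordinates of $gv$
  are comparable in absolute value with $|gv|$. Hence the operator
  norm of $g^{-1}$ is at most $c/|gv|$, and $g$ lies in a translate,
  depending on $v$, of a fixed compact subset of $G'$. By Fubini's
  theorem, $\int|F_\beta(g)|\,\|g^{-1}\|\,dg<\infty$. Thus
  \begin{displaymath}
    \mu(f)=\int_{G'}\big(F_1(g)\,\mu_0(f\circ g^{-1})
    -F_0(g)\,\mu_1(f\circ g^{-1})\big)\,dg
  \end{displaymath}
  is a bounded functional. For $g\in G'$, the value $\mu(h_K\circ g)$
  is the difference of the convolutions $F_1*F_0$ and $F_0*F_1$ at
  $g$, and so is zero. By universality, $\mu$ vanishes on all even
  functions.

  Taking $f=|\langle v,\cdot\rangle|$ with $v\in\Omega_0$ gives
  $\int F_1(g)\,\phi_0(g^{-1}v)\,dg=0$. Keep $\phi_1$ fixed, and let
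  $\phi_0\geq0$ concentrate near the line through a point
  $v_0\in\Omega_0$, with $\phi_0(v_0)>0$. Choosing $v=g_0v_0$, we
  obtain $F_1(g_0)=0$ for each $g_0\in G'$. So the non-zero even
  measure $\mu_1$ annihilates $[h_K]_G$, which is a contradiction.
\end{proof}

\subsection{Mixed volumes}

Write $V(L[k],M_1,\dots,M_{n-k})$ for the mixed volume with $k$
entries equal to $L$. Alesker's solution \cite{ales01} of McMullen's
conjecture states that these functions of $L$, with arbitrary
$M_1,\dots,M_{n-k}\in\sK$, span a dense subspace of the continuous
translation invariant valuations that are homogeneous of degree $k$.
The norm is the supremum over the bodies in the unit ball. For the
group $G_n$, the following corollary replaces all $M_i$ by members of
finitely many one-parameter families.

\begin{corollary}
  Let $G$ be a reductive group satisfying \eqref{eq:P}. The typical
  $K\in\sK$ has the following properties.
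  \begin{enumerate}[(i)]
  \item Each convex body $L$ with interior points is determined up to
    translation by the values $V(L[n-1],gK)$, $g\in G$.
  \item For $1\leq k\leq n-1$, the valuations
    $L\mapsto V(L[k],g_1K,\dots,g_{n-k}K)$ with $g_i\in G$ span a dense
    subspace of the continuous translation invariant valuations of
    degree $k$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $K$ be $G$-universal. Up to the factor $1/n$, the values in (i)
  form the transform \eqref{eq:transform} of the surface area measure
  of $L$. They determine this measure, and so determine $L$ up to
  translation, see \cite[Sec.~8.1]{schn2}.

  The mixed volume $V(L[k],M_1,\dots,M_{n-k})$ is the integral of
  $h_{M_1}/n$ with respect to a mixed area measure. The mass of this
  measure is bounded uniformly over all $L$ in the unit ball. So
  $h_{M_1}$ can be replaced, with an arbitrarily small error, by a
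  linear combination of the functions $h_{gK}$. Repeating this for the
  other entries in each resulting term reduces (ii) to Alesker's
  theorem.
\end{proof}

\subsection{Distributions of random vectors}

For integrable $\xi$, the functional $f\mapsto\E f(\xi)$ is bounded on
$\sH(\R^n)$. Therefore, if $G$ is reductive and $\pm G$ satisfies
\eqref{eq:P}, then, for the typical $K\in\sK_0$, the equalities
\eqref{eq:exp} hold exactly when $\xi$ and $\eta$ are zonoid
equivalent. For non-negative vectors the signs can be dispensed with.

\begin{corollary}
  \label{cor:law}
  For each $d\geq1$, there is a norm $\|\cdot\|_*$ on $\R^{d+1}$ such
  that the function
  \begin{displaymath}
    t\mapsto\E\,\|(1,t\xi_1,t^2\xi_2,\dots,t^d\xi_d)\|_*,\quad t>0,
  \end{displaymath}
  determines the distribution of every integrable random vector $\xi$
  in $\R_+^d$.
\end{corollary}
\begin{proof}
  Take a $G_{d+1}$-universal body $K$ that contains the origin in its
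  interior, and let $\|\cdot\|_*$ be the average of $h_K$ over all
  sign changes of the coordinates. This is a norm. The averaging
  commutes with $G_{d+1}$, and it is a bounded projection onto the
  functions that are even in each coordinate. Hence the functions
  $x\mapsto\|(x_0,tx_1,\dots,t^dx_d)\|_*$, $t>0$, span a dense
  subspace of these. The given expectations thus determine
  $\E f(1,\xi)$ for
  \begin{displaymath}
    f(x)=|x_0|\,\varphi\big(|x_1|/|x_0|,\dots,|x_d|/|x_0|\big),
  \end{displaymath}
  where $\varphi$ is any continuous function with compact support and
  $f(x)=0$ if $x_0=0$. Since $\E f(1,\xi)=\E\varphi(\xi)$, they
  determine the law of $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ales01}
S.~Alesker.
Description of translation invariant valuations on convex sets with
solution of P.~McMullen's conjecture.
\emph{Geom. Funct. Anal.}, 11:244--272, 2001.

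\bibitem{ales03}
S.~Alesker.
On $\mathrm{GL}_n(\R)$-invariant classes of convex bodies.
\emph{Mathematika}, 50:57--61, 2003.

\bibitem{falk:stup}
M.~Falk and G.~Stupfler.
On a class of norms generated by nonnegative integrable distributions.
arXiv:1808.08200, 2018.

\bibitem{grosse99}
K.-G. Grosse-Erdmann.
Universal families and hypercyclic operators.
\emph{Bull. Amer. Math. Soc.}, 36:345--381, 1999.

\bibitem{gruber93}
P.~M. Gruber.
Baire categories in convexity.
In \emph{Handbook of Convex Geometry}, pages 1327--1346.
North-Holland, Amsterdam, 1993.

\bibitem{knapp86}
A.~W. Knapp.
\emph{Representation Theory of Semisimple Groups}.
Princeton University Press, Princeton, 1986.

\bibitem{mol:nag}
I.~Molchanov and F.~Nagel.
Diagonal Minkowski classes, zonoid equivalence, and stable laws.
arXiv:1806.08036, 2018.

\bibitem{mol:sch08}
I.~Molchanov and M.~Schmutz.
Geometric extension of put-call symmetry in the multiasset setting.
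arXiv:0806.4506, 2008.

\bibitem{mol:sch:stuc14}
I.~Molchanov, M.~Schmutz, and K.~Stucki.
Invariance properties of random vectors and stochastic processes based
on the zonoid concept.
\emph{Bernoulli}, 20:1210--1233, 2014.

\bibitem{moore80}
C.~C. Moore.
The Mautner phenomenon for general unitary representations.
\emph{Pacific J. Math.}, 86:155--169, 1980.

\bibitem{mos02}
K.~Mosler.
\emph{Multivariate Dispersion, Central Regions and Depth. The Lift
  Zonoid Approach}.
Springer, New York, 2002.

\bibitem{mostow55}
G.~D. Mostow.
Self-adjoint groups.
\emph{Ann. of Math.}, 62:44--55, 1955.

\bibitem{schn74}
R.~Schneider.
Equivariant endomorphisms of the space of convex bodies.
\emph{Trans. Amer. Math. Soc.}, 194:53--78, 1974.

\bibitem{schn96}
R.~Schneider.
Simple valuations on convex bodies.
\emph{Mathematika}, 43:32--39, 1996.

\bibitem{schn2}
R.~Schneider.
\emph{Convex Bodies. The Brunn--Minkowski Theory}.
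Cambridge University Press, Cambridge, second edition, 2014.

\bibitem{sch:sch07}
R.~Schneider and F.~E. Schuster.
Rotation invariant Minkowski classes of convex bodies.
\emph{Mathematika}, 54:1--13, 2007.

\end{thebibliography}

\end{document}
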